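\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{re}[theorem]{Remark}

\newcommand\bC{{\mathbb C}}
\newcommand\bQ{{\mathbb Q}}
\newcommand\bP{{\mathbb P}}
\newcommand\sE{{\mathcal E}}
\newcommand\dra{\dashrightarrow}
\newcommand\Sym{\operatorname{Sym}}
\newcommand\ord{\operatorname{ord}}
\newcommand\dv{\operatorname{div}}

\begin{document}

\title{THE CORE OF A GEOMETRIC ORBIFOLD WITHOUT WEAK POSITIVITY}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\tableofcontents

\section{INTRODUCTION}

\subsection{Abstract}

We give a short proof of Campana's theorem that a smooth compact geometric orbifold has a unique fibration of general type with special general fibres, and that this fibration is almost holomorphic. All rational multiplicities are allowed, including $+\infty$. The only positivity theorem used is Kawamata--Viehweg vanishing. The main step is to extend a form to a high fibre power and then restrict it to the diagonal. In a Frobenius chart of the foliation by the fibres, this restriction is seen to vanish to the order required by the multiple fibres.

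\subsection{Introduction}

The central result of [Ca07] is its Th\'eor\`eme 9.1 (10.1 in the journal version). It attaches to every smooth orbifold $(X\vert\Delta)$, with $X$ bimeromorphic to a compact K\"ahler manifold, a unique fibration $c:X\dra C$, the {\it core}, such that $\kappa(c\vert\Delta)=\dim C$ and the general orbifold fibre of $c$ is special. Moreover $c$ is almost holomorphic. The present text proves this statement from the definitions (Theorem \ref{core}).

The outline is Campana's: choose a fibration of general type whose base has maximal dimension, and enlarge it if its fibres are not special. The work lies in showing that the enlarged fibration exists and is of general type. In [Ca07] it exists by a cycle-space theorem of [Ca04]. It is of general type by orbifold additivity, which rests on the weak positivity of twisted pluricanonical direct images [Ca04, 4.13], and hence on Hodge-theoretic semipositivity, cyclic covers and ramified base change. To apply additivity one also needs flattening, neat models and a formula for the orbifold base of a composite.

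Weak positivity is treated in detail in [Fu17]. In the klt case it can be replaced by the positivity of relative Bergman metrics together with Ohsawa--Takegoshi extension [Wa19]. Recent texts such as [KR24] still refer to [Ca07] for the core. The proof of the full orbifold Iitaka conjecture announced in [Op26] also takes the core from there, and has weak positivity among its inputs.

None of these tools is used below. Two observations account for most of the saving.

1. Let $h:Z\to S$ be a fibration of projective manifolds. Outside codimension two, its fibres are tangent to a regular foliation, even along multiple or contracted components. In a chart of this foliation, the branch of the fibre power $Z\times_S\dots\times_SZ$ through the diagonal is a polydisc. So canonical forms on a resolution of the fibre power can be restricted to the diagonal, whatever the singularities elsewhere (Lemma \ref{diag}). With one use of vanishing, this gives all the positivity that the core requires.

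2. A tensor defining a fibration of general type has no zero on the generic fibre, when it is read as a {\it logarithmic} tensor. Quotients of such tensors are therefore holomorphic there, and almost holomorphy follows (Theorem \ref{ah}). No analysis of exceptional divisors is needed.

The text is arranged as follows. In \S2 we fix the definitions and list the classical results that we quote. In \S3 and \S4 we compare tensors on a manifold with tensors on the base of a fibration. The positivity argument occupies \S5. In \S6 we prove three properties of fibrations of general type, with a Grassmannian in place of the cycle space. The core is constructed in \S7.

Several ideas are borrowed. The notions, and in substance the statements of \S\S2--4, \S5.4 and \S6, are from [Ca04] and [Ca07]. We make no K\"ahler assumption, but this generality is not new: Lu [Lu02] states the theorem for all compact complex manifolds, again by way of orbifold additivity, and also a relative core over a Moishezon base. Fibre powers and the improvement of a threshold by a factor $(k-1)/k$ are Viehweg's [Vi83]. Their combination with vanishing theorems follows Koll\'ar [Ko86] and Popa--Schnell [PS14], and Lemma \ref{ext} is a standard extension argument. Theorem \ref{pos} is a case of the known pseudo-effectivity theorem for algebraically integrable foliations ([CP19], [Dr17], after H\"oring), which is usually deduced from weak positivity; see [Cl16, \S1.2]. The leafwise neighbourhood of the diagonal in $Z\times Z$ is the device of the algebraicity criteria of [Bo01], [BM16] and [CP19]. I have not seen it used as in observation 1, nor have I seen observation 2 used to prove almost holomorphy.

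\section{GEOMETRIC ORBIFOLDS AND THEIR DIFFERENTIALS}

\subsection{Conventions and quoted results.}

Manifolds are complex, compact and connected. As in [Ca07], a {\bf generic} point is a point of a suitable dense Zariski open set, and a {\bf general} point is one outside a countable union of proper Zariski closed sets.

A {\bf fibration} $f:X\dra S$ is a dominant meromorphic map of manifolds whose fibres become connected once its indeterminacy is resolved. We identify fibrations that differ by a bimeromorphic change of $S$. The Stein factorisation of a dominant meromorphic map is a fibration in this sense, after desingularising its base. A fibration is {\bf almost holomorphic} if its generic fibre misses the indeterminacy locus.

We freely use resolution of singularities and of indeterminacy [BiM97], Hartogs' theorem, the proper mapping theorem and GAGA. We also quote the following.

(A) {\it Grauert's theorem} [BS76, Ch.~III]. If $f:X\to S$ is proper and holomorphic and $\sE$ is coherent, the sheaves $R^if_*\sE$ are coherent. Over an open set where they are all locally free and $\sE$ is $f$-flat, the fibre of $f_*\sE$ at $s$ is $H^0(X_s,\sE|_{X_s})$.

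(B) {\it Kawamata--Viehweg vanishing} [La04, 9.1.18]. Let $W$ be a projective manifold, $M$ an integral divisor, and $B$ a $\bQ$-divisor with simple normal crossing (snc) support and coefficients in $[0,1)$. If $M-B$ is nef and big, then $H^1(W,K_W+M)=0$.

(C) For $B$ as in (B) and any birational morphism $\mu:W'\to W$ of projective manifolds, the coefficients of $K_{W'/W}-\mu^*B$ are $>-1$ [KM98, 2.31].

(D) On a projective manifold, a $\bQ$-divisor is big if and only if it is $\bQ$-linearly equivalent to an ample $\bQ$-divisor plus an effective one. In particular bigness is an open condition [La04, \S2.2].

\subsection{Regular tensors.}

A {\bf smooth orbifold} $(X\vert\Delta)$ is a manifold $X$ with a $\bQ$-divisor
$$\Delta=\sum_E(1-a(E))\,E,\qquad a(E)\in\bQ\cap[0,1],$$
whose support $D$ has normal crossings. Here $E$ runs over the prime divisors of $X$, and $a(E)$ is the inverse of the multiplicity $m_\Delta(E)$ of [Ca07].

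Take local coordinates $x_j$ in which $D$ is a union of coordinate hyperplanes, and put $a_j=a(\{x_j=0\})$. The sheaf $S^m\Omega^p(X\vert\Delta)$ is the subsheaf of $\Sym^m\Omega^p_X(\log D)$ freely generated by the monomials
\begin{equation}\label{frame}
\prod_jx_j^{\lceil k_ja_j\rceil}\ \prod_{l=1}^m\frac{dx_{J_l}}{x_{J_l}},\qquad |J_l|=p,\quad k_j=\#\{l:j\in J_l\}.
\end{equation}
A {\bf tensor} is a meromorphic section of some $\Sym^m\Omega_X^p$. It is {\bf regular} if it is a section of $S^m\Omega^p(X\vert\Delta)$. By Hartogs' theorem this can be tested at the generic point of each prime divisor $E=\{x=0\}$. There it means that the tensor is a sum of terms $x^{\lceil ka(E)\rceil}\theta_1\cdots\theta_m$, where $k$ of the $p$-forms $\theta_i$ are logarithmic along $E$ and the others are holomorphic. This notion of regularity {\bf along $E$} depends only on the number $a(E)$.

A tensor $\omega\ne0$ is {\bf pure} if it is locally of the form $\varphi\,\theta^m$, with $\varphi$ a meromorphic function and $\theta$ a meromorphic $p$-form. At the generic point of $E$ we may take $\theta$ to be a nowhere zero section of $\Omega^p_X(\log E)$. Then
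\begin{equation}\label{test}
\omega\text{ is regular along }E\iff
\ord_E\varphi\ge
\begin{cases}m\,a(E)&\text{if $\theta$ has a pole along $E$,}\\ 0&\text{otherwise.}\end{cases}
\end{equation}
Sufficiency is clear. For necessity in the first case, look at the coefficients of the monomials $(\frac{dx}{x}\wedge dy_J)^m$, in coordinates $(x,y)$. In the second case, note that regular tensors are logarithmic.

\subsection{Bimeromorphic invariance.}

A {\bf modification} $\pi:(X'\vert\Delta')\to(X\vert\Delta)$ of smooth orbifolds is a bimeromorphic holomorphic map such that $\pi_*\Delta'=\Delta$, and such that $a(E')\le t\,a(E)$ whenever $E'$ occurs with multiplicity $t>0$ in the pull-back of a local branch of $E$. These are the elementary modifications of [Ca07].

The conditions hold if $\Delta'$ is the strict transform of $\Delta$ plus the reduced exceptional divisor. We then call $\pi$ {\bf logarithmic}. Every fibration becomes holomorphic on some logarithmic modification.

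\begin{lemma}\label{inv}
Let $\pi$ be a modification and $O\subset X$ an open set. A tensor $\omega$ is regular on $O$ if and only if $\pi^*\omega$ is regular on $\pi^{-1}(O)$.
\end{lemma}

{\bf Proof:} The ``if'' part is Hartogs' theorem. Conversely, pull back a monomial (\ref{frame}) near the generic point of a prime divisor $E'$, and put $t_j=\ord_{E'}\pi^*x_j$. Its $m$ factors are logarithmic along $E'$, and the number $k$ of those with a pole is at most $\sum_{t_j>0}k_j$. Its coefficient vanishes to order at least $\sum t_jk_ja_j\ge k\,a(E')$. $\square$

\subsection{Orbifold fibres.}\label{fibres}

Let $f:X\dra S$ be almost holomorphic. Over a dense Zariski open set $U\subset S$, it is holomorphic, proper, and submersive both on $X$ and on each stratum of $D$. We call such a $U$ {\bf good}. For $s\in U$, the fibre $(X_s\vert\Delta_s)$, with $\Delta_s=\Delta|_{X_s}$, is a smooth orbifold. A modification of $(X\vert\Delta)$ restricts to a modification of the generic fibre.

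Local coordinates $s$ on $U$ extend to coordinates $(s,y)$ on $X$ in which $D$ is defined by some of the $y_j$. The monomials (\ref{frame}) then read
\begin{equation}\label{frame2}
\prod_jy_j^{\lceil k_ja_j\rceil}\ \prod_{l=1}^m\Big(ds_{I_l}\wedge\frac{dy_{J_l}}{y_{J_l}}\Big).
\end{equation}

\section{ORBIFOLD BASE}

\begin{definition}
The {\bf orbifold base} of a holomorphic fibration $g:(X\vert\Delta)\to Z$ is the pair $(Z\vert B)$, where $B=\sum_Q(1-a(Q))\,Q$ and
$$a(Q)=\max_{g(E)=Q}\ \frac{a(E)}{\ord_Eg^*Q}.$$
Here $Q$ and $E$ are prime divisors of $Z$ and $X$.
\end{definition}

A tensor on $Z$ is called regular on an open set if it is regular along each prime divisor meeting that set. This makes sense even when $B$ does not have normal crossings.

\begin{proposition}\label{base}
Let $g:(X\vert\Delta)\dra Z$ be a fibration.

1. Suppose that $g$ is holomorphic, and let $\omega$ be a pure tensor on $Z$. If $g^*\omega$ is regular over an open set $O\subset Z$, then $\omega$ is regular on $O$ for the orbifold base.

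2. Suppose that $Z$ is projective. After a projective birational modification of $Z$ and a logarithmic modification of $X$, the map $g$ is holomorphic, the divisor $B$ of its orbifold base has snc support, and every regular pure tensor on $(Z\vert B)$ pulls back to a regular tensor.
\end{proposition}

{\bf Proof:} Put $n=\dim Z$. Suppose that $g(E)=Q$ is a divisor, and let $e=\ord_Eg^*Q$. At the generic point of $E$ we can write $g(x)=(x_1^e,x_2,\dots,x_n)$. So a nowhere zero logarithmic form $\theta$ pulls back to a nowhere zero logarithmic form, which has a pole exactly when $\theta$ has one. Orders of functions are multiplied by $e$. By (\ref{test}),
$$g^*\omega\text{ is regular along }E\iff\omega\text{ is regular along $Q$ for the number }a(E)/e.\leqno(*)$$
This proves 1.

For 2, call a prime divisor $E\subset X$ {\it contracted} if $g(E)$ has codimension at least two. There are finitely many of these, since $g$ is not submersive along them. We remove them as in Zariski's lemma on divisorial valuations (cf.\ [KM98, 2.45]). Let $j(E)\ge0$ be the vanishing order of $g^*K_Z\to\Omega^n_X$ along $E$. If $E$ is contracted, blow up $g(E)$ and desingularise, obtaining $Z_1\to Z$. The new image of $E$ lies in the support of $K_{Z_1/Z}$, so $j(E)$ strictly decreases. No $j(E')$ increases, and no new divisor of $X$ becomes contracted. After finitely many steps no divisor of $X$ is contracted.

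Now resolve $g$ by a logarithmic modification $X'$. Its exceptional divisors have $a=0$, so $B$ does not depend on the choice of $X'$. Further blowing up of $Z$ replaces $B$ by its strict transform plus exceptional divisors. We can therefore make its support snc.

Let $\omega$ be pure and regular on $(Z\vert B)$, and let $E$ be a prime divisor of $X$. If $g(E)=Z$, then $g^*\omega$ is holomorphic at the generic point of $E$. Otherwise $g(E)$ is a divisor and $(*)$ applies. So $g^*\omega$ is regular on $X$, and hence on $X'$ by Lemma \ref{inv}. $\square$

\section{CANONICAL DIMENSION OF A FIBRATION}

\subsection{Fibrations of general type and special orbifolds.}

\begin{definition}
Let $f:(X\vert\Delta)\dra S$ be a fibration, with $p=\dim S$. Let $R_m(f)$ be the space of sections of $S^m\Omega^p(X\vert\Delta)$ which lie in $f^*K_S^{\otimes m}$ at the generic point of $X$. The {\bf canonical dimension} $\kappa(f\vert\Delta)$ is the largest dimension of the image of a map defined by some $R_m(f)$, $m>0$. It is $-\infty$ if all these spaces are zero.

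The fibration is {\bf of general type} if $\kappa(f\vert\Delta)=p$. The orbifold is {\bf special} if it has no fibration of general type with $p>0$.
\end{definition}

Unlike [Ca07], we count the constant map as being of general type. By Lemma \ref{inv}, all these notions are invariant under modifications.

\begin{lemma}\label{nozero}
Let $0\ne\omega\in R_m(f)$, and let $\pi:X'\to X$ be a logarithmic modification such that $f'=f\circ\pi$ is holomorphic.

1. We have $\omega=f^*\sigma$ for a meromorphic section $\sigma$ of $K_S^{\otimes m}$.

2. For generic $s\in S$, the section $\omega$ of the vector bundle $\Sym^m\Omega^p_X(\log D)$ has no zero on $\pi(X'_s)$.
\end{lemma}

{\bf Proof:} Over a chart of $S$, write $\pi^*\omega=\varphi\,(ds_1\wedge\dots\wedge ds_p)^m$ with $\varphi$ meromorphic. Let $D'$ be the support of $\Delta'$. Over a good open set for $f'$, the form $ds_1\wedge\dots\wedge ds_p$ is a nowhere zero section of $\Omega^p_{X'}(\log D')$. So $\varphi$ is holomorphic there, and hence constant on the fibres. It therefore descends to $S$, which proves 1.

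For generic $s$ this constant is not zero. Thus $\pi^*\omega$ has no zero on $X'_s$ as a logarithmic tensor. Its value at $x'$ is the image of $\omega(\pi(x'))$ under the linear map induced by $\pi^*\Omega_X^1(\log D)\to\Omega^1_{X'}(\log D')$. This proves 2. $\square$

The next statement reconciles our definition with the other one in [Ca07], which takes the minimum of $\kappa(K_S+B)$ over all holomorphic models related to $f$ by chains of modifications. It is not needed later.

\begin{corollary}\label{agree}
A fibration is of general type if and only if $K_S+B$ is big for the orbifold base $(S\vert B)$ of each of its holomorphic models.
\end{corollary}

{\bf Proof:} On every model, $R_m(f)\subset H^0(S,\lfloor m(K_S+B)\rfloor)$, by Lemma \ref{nozero} and Proposition \ref{base}.1. Conversely, if $K_S+B$ is big then $S$ has a projective model, and the inclusion is an equality on the model of Proposition \ref{base}.2. $\square$

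\subsection{Systems.}\label{systems}

Given meromorphic functions $u_1,\dots,u_p$, we write $u_0=1$ and $du=du_1\wedge\dots\wedge du_p$.

\begin{definition}
A {\bf system} of rank $p$ and weight $m$ on $(X\vert\Delta)$ is a tuple $(\varphi;u_1,\dots,u_p)$ of meromorphic functions such that the tensors
$$\omega_i=u_i\,\varphi\,(du)^m,\qquad 0\le i\le p,$$
are non-zero and regular.
\end{definition}

A system defines a fibration $f:X\dra S$, namely the Stein factorisation of $u=[u_0:\dots:u_p]:X\dra\bP^p$. Since $\omega_i\in R_m(f)$, this fibration is of general type. By Lemma \ref{nozero}.1, the function $\varphi$ comes from $S$.

Conversely, every fibration of general type is defined by a system. Indeed, choose $p+1$ elements of some $R_m(f)$ whose quotients by the first have independent differentials. These quotients are functions on $S$ by Lemma \ref{nozero}.1. In particular $S$ is generically finite over $\bP^p$, and can be chosen projective.

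\section{ORBIFOLD ADDITIVITY IN THE BIG CASE}

In this section $S$ is a projective manifold of dimension $p>0$, with a fixed very ample divisor. The pull-back of this divisor to any manifold over $S$ is denoted by $H$.

\subsection{Extension from a fibre.}

\begin{lemma}\label{ext}
Let $W\to S$ be a holomorphic fibration with $W$ projective, and let $F$ be the fibre over a regular value. Let $M$ be an integral divisor, and $\Theta\ge0$ a $\bQ$-divisor whose support does not contain $F$, such that $M-\Theta$ is nef and big. Let $0\ne w\in H^0(F,K_F+M|_F)$ satisfy
$$\Theta|_F\le\dv w+B_F,$$
where $B_F$ has snc support and coefficients in $[0,1)$. Then $w$ extends to a section of $K_W+M+pH$.
\end{lemma}

{\bf Proof:} Let $\beta:W_1\to W$ be the blow-up of $F$, and put $Y=\beta^{-1}(F)=F\times\bP^{p-1}$. The divisor $H-Y$ is base point free, and
$$\beta^*(K_W+M+pH)=K_{W_1}+Y+M_1,\qquad M_1=\beta^*M+p(H-Y).$$
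So $M_1-\beta^*\Theta$ is nef and big. It suffices to extend $w_1=\beta^*w\in H^0(Y,K_Y+M_1|_Y)$ to a section of $K_{W_1}+Y+M_1$.

Let $\mu:W'\to W_1$ be a log resolution of $Y+\beta^*\Theta$, and let $Y'$ be the strict transform of $Y$. Put $\Theta'=\mu^*\beta^*\Theta$ and $M'=\mu^*M_1-\lfloor\Theta'\rfloor$. Pull $w_1$ back to $Y'$ as a twisted form of top degree. The resulting form $w'$ satisfies
$$\dv w'\ \ge\ \Theta'|_{Y'}+\big(K_{Y'/Y}-\mu^*\beta^*B_F\big).$$
By (C) and integrality, $\dv w'\ge\lfloor\Theta'\rfloor|_{Y'}$. So $w'$ is a section of $K_{Y'}+M'|_{Y'}$. By (B) we have $H^1(W',K_{W'}+M')=0$, and $w'$ extends to a section of $K_{W'}+Y'+M'$. As $\lfloor\Theta'\rfloor\ge0$, this section descends by Hartogs' theorem to the required section on $W_1$. $\square$

\subsection{Restriction to the diagonal.}\label{diagonal}

Let $h:Z\to S$ be a holomorphic fibration, with $Z$ projective and $\dim Z>p$. Let $S^\circ$ be the set of regular values of $h$, and $Z^\circ=h^{-1}(S^\circ)$. Let $N$ be the saturation of $h^*K_S$ in $\Omega_Z^p$. It is a line bundle, equal to $h^*K_S$ plus an effective divisor disjoint from $Z^\circ$.

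For $r\ge1$, the $r$-fold fibre power $W^\circ$ of $Z^\circ$ over $S^\circ$ is smooth and connected. Let $W$ be any projective resolution of its closure in $Z^r$ which is an isomorphism over $W^\circ$, and let $\pi_i:W\to Z$ be the projections. On $W^\circ$ we have $K_W=\sum\pi_i^*K_Z-(r-1)\pi_1^*h^*K_S$. So the diagonal $\delta:Z^\circ\to W^\circ$ satisfies
$$\delta^*K_W=\big(rK_Z-(r-1)N\big)|_{Z^\circ}.$$

\begin{lemma}\label{diag}
Let $L_1,\dots,L_r$ be line bundles on $Z$, and let $\eta$ be a section of $K_W+\sum\pi_i^*L_i$. Then $\delta^*\eta$ extends to a holomorphic section of $rK_Z-(r-1)N+\sum L_i$ on $Z$.
\end{lemma}

{\bf Proof:} The kernel of $dh$ is a saturated involutive subsheaf of $T_Z$. Hence it is a subbundle outside a set of codimension at least two, which we may ignore by Hartogs' theorem. Around any other point, Frobenius' theorem gives a polydisc with coordinates $(x,y)$ on which $h$ depends only on $x=(x_1,\dots,x_p)$, and on which $N$ is generated by $dx=dx_1\wedge\dots\wedge dx_p$. Trivialise the $L_i$ there, and consider the holomorphic map from a polydisc to $Z^r$ given by
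$$\iota(x,y^1,\dots,y^r)=\big((x,y^1),\dots,(x,y^r)\big).$$
On the dense open set where $h(x)\in S^\circ$, this map is a chart of $W^\circ$. It therefore lifts to a meromorphic map into $W$, which is holomorphic outside codimension two. By Hartogs' theorem again,
$$\iota^*\eta=\psi(x,y^1,\dots,y^r)\,dx\wedge dy^1\wedge\dots\wedge dy^r$$
with $\psi$ holomorphic on the whole polydisc. Consequently
$$\delta^*\eta=\psi(x,y,\dots,y)\,(dx\wedge dy)^{\otimes r}\otimes(dx)^{\otimes(1-r)},$$
which is a holomorphic multiple of a generator of $rK_Z-(r-1)N$. $\square$

\subsection{Positivity.}

\begin{theorem}\label{pos}
In the situation of \S\ref{diagonal}, let $B$ be a $\bQ$-divisor on $Z$ with snc support and coefficients in $[0,1)$. Put $P=K_Z-N+B$. If $P+tH$ is big for one rational $t>0$, then it is big for every rational $t>0$.
\end{theorem}

{\bf Proof:} By (D) we can write $P+t_1H\sim_\bQ\Gamma_1\ge A$, with $t_1>0$ and $A$ an effective ample $\bQ$-divisor. Fix a fibre $F$ over $S^\circ$ which is transverse to the strata of $B$ and not contained in the support of $\Gamma_1$. Fix $k\ge2$ such that $kB$ is integral and $k\Gamma_1|_F$ is the divisor of a section $w$ of $kP|_F$. Since $N-h^*K_S$ is supported over $S\setminus S^\circ$, we can also fix an integer $b>0$ such that $bH-N$ has a section with no zero on $F$.

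Call a rational number $t>0$ {\it admissible} if $P+tH\sim_\bQ\Gamma$ for some $\Gamma\ge0$ whose support does not contain $F$ and which satisfies $\Gamma|_F=\Gamma_1|_F$. Thus $t_1$ is admissible. Let $\tau\ge0$ be the infimum of the admissible numbers.

Let $t>\tau$ be rational. Then $t$ is admissible, with a divisor $\Gamma$ such that $\Gamma\ge\varepsilon A$ for some rational $\varepsilon>0$. To see this, take $\Gamma'$ belonging to an admissible $t'<t$, form $(1-\varepsilon)\Gamma'+\varepsilon\Gamma_1$ with $\varepsilon$ small, and add a multiple of a member of $|H|$ disjoint from $F$. In particular $P+tH$ is big. It remains to prove that $\tau=0$.

Keep $t$, $\Gamma$ and $\varepsilon$, and put
$$L=(k-1)P+B,\qquad\Theta=(k-1)(\Gamma-\varepsilon A)+B\ \ge0.$$
The divisor $L$ is integral, and $K_Z-N+L=kP$. Moreover
$$L+(k-1)tH-\Theta\sim_\bQ(k-1)\varepsilon A,\qquad\Theta|_F\le\dv w+B|_F.$$
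For $r\ge1$, let $W$ be as in \S\ref{diagonal}. Put $n_r=\lceil r(k-1)t\rceil$ and $M=\sum\pi_i^*L+n_rH$. The divisor $M-\sum\pi_i^*\Theta$ is nef and big, because $W\to Z^r$ is birational onto its image.

Apply Lemma \ref{ext} to the fibre $F^r$ of $W$, the section $\prod\pi_i^*w$, and the snc divisor $\sum\pi_i^*(B|_F)$. It extends $\prod\pi_i^*w$ to a section $\eta$ of
$$K_W+\sum\pi_i^*L+(n_r+p)H.$$
By Lemma \ref{diag}, $\delta^*\eta$ is a section of $rkP+N+(n_r+p)H$ on $Z$, and its restriction to $F$ is $w^r$. Multiply it by the chosen section of $bH-N$, and divide the divisor of the product by $rk$. This shows that $(n_r+p+b)/(rk)$ is admissible.

Letting $r\to\infty$ and then $t\to\tau$, we get $\tau\le\frac{k-1}{k}\,\tau$. Hence $\tau=0$. $\square$

\subsection{Composites of fibrations of general type.}

\begin{theorem}\label{comp}
Let $f:(X\vert\Delta)\to S$ be a holomorphic fibration of general type. Let $\varphi,u_1,\dots,u_q$, with $q>0$, be meromorphic functions on $X$ which restrict to a system of weight $m$ on the generic fibre of $f$. Then the Stein factorisation $g:X\dra Z$ of $(f,u):X\dra S\times\bP^q$ is of general type.
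\end{theorem}

{\bf Proof:} Let $(\psi;v_1,\dots,v_p)$ be a system of weight $m'$ defining $f$. After modifying $S$ and $X$, we may suppose that $v:S\to\bP^p$ is holomorphic. The manifold $Z$ is generically finite over $S\times\bP^q$, so we may choose it projective, with a holomorphic fibration $h:Z\to S$. Take its model $(Z\vert B)$ given by Proposition \ref{base}.2. It suffices to show that $K_Z+B$ is big.

Let $B^{hor}$ be the part of $B$ whose components dominate $S$, and put $B^{vert}=B-B^{hor}$. With $N$ as in \S\ref{diagonal}, we split
$$K_Z+B=(N+B^{vert})+(K_Z-N+B^{hor}).$$

{\it The first summand.} The tensors $v_j\psi\,(dv)^{m'}$, $0\le j\le p$, are regular on $(Z\vert B)$ by Lemma \ref{inv} and Proposition \ref{base}.1. So their poles, as sections of $m'N$, are bounded by $m'B$. They come from $S$, so these poles are in fact bounded by $m'B^{vert}$. They thus span a linear subsystem of $|\lfloor m'(N+B^{vert})\rfloor|$ with moving part $h^*v^*\mathcal O(1)$. Since $v^*\mathcal O(1)$ is big on $S$, there is by (D) a rational $\varepsilon>0$ such that
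\begin{equation}\label{first}
N+B^{vert}-\varepsilon H\ \text{ is $\bQ$-linearly equivalent to an effective divisor.}
\end{equation}

{\it The second summand.} By \S\ref{systems}, applied to the generic fibres of $f$, the function $\varphi$ is constant on the generic fibres of $g$. So
$$\eta_i=u_i\,\varphi\,(dv\wedge du)^m,\qquad0\le i\le q,$$
are rational $m$-canonical forms on $Z$. Use $v$ as coordinates at the generic point of $S$. The coefficients of $g^*\eta_i$ in the frame (\ref{frame2}) are then those of the tensors $u_i\varphi\,(du)^m$ on the fibres of $f$. They have no poles on the generic fibre. Hence the $g^*\eta_i$ are regular over a dense Zariski open set $U\subset S$.

By Lemma \ref{inv} and Proposition \ref{base}.1, the $\eta_i$ are sections of $\lfloor m(K_Z+B)\rfloor$ on $h^{-1}(U)$. They become global sections after adding a multiple of $H$. As $(h,u)$ is generically finite, $K_Z+B+tH$ is big for large $t$.

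Now $N+B^{vert}$ is linearly equivalent to a divisor that does not dominate $S$. So $K_Z-N+B^{hor}+tH$ is also big for large $t$. By (D), so is $K_Z-N+\lambda B^{hor}+tH$ for some rational $\lambda\in(0,1)$. Theorem \ref{pos} shows that $K_Z-N+\lambda B^{hor}+\varepsilon H$ is big. Adding $(1-\lambda)B^{hor}$ and the divisor (\ref{first}), we find that $K_Z+B$ is big. $\square$

\section{FIBRATIONS OF GENERAL TYPE}

\subsection{Almost holomorphy.}

\begin{theorem}\label{ah}
A fibration of general type $f:(X\vert\Delta)\dra S$ on a smooth orbifold is almost holomorphic.
\end{theorem}

{\bf Proof:} Let $\omega_i=u_i\omega_0$ be the tensors of a system defining $f$, and let $\pi$ and $f'$ be as in Lemma \ref{nozero}. Take $s\in S$ generic and $x\in\pi(X'_s)$. The $\omega_i$ are holomorphic sections of $\Sym^m\Omega^p_X(\log D)$, and $\omega_0(x)\ne0$. So the $u_i$ are holomorphic at $x$, and hence constant on $\pi^{-1}(x)$.

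The $u_i$ are local coordinates at $s$. The connected set $f'(\pi^{-1}(x))$, which contains $s$, is therefore reduced to $s$. Thus $f$ is holomorphic at $x$. $\square$

\subsection{Restriction to special fibres.}

\begin{proposition}\label{restr}
Let $f:(X\vert\Delta)\dra S$ be of general type. Let $h:X\dra T$ be an almost holomorphic fibration whose general orbifold fibre is special. Then $f$ factors through $h$.
\end{proposition}

{\bf Proof:} Let $(\varphi;u_1,\dots,u_p)$ be a system of weight $m$ defining $f$. Let $q$ be the generic rank of $du_1,\dots,du_p$ along the fibres of $h$. If $q=0$, then $u$, and hence $f$, is constant on the generic fibre of $h$, as required. Suppose that $q>0$, and number the $u_i$ so that $du_1,\dots,du_q$ are independent along the fibres.

Let $t_1,\dots,t_d$ be coordinates on a chart inside a good open set for $h$. The $du_i$ and the $dt_j$ together have generic rank $d+q$. So there is a set $J$ of $d+q-p$ indices such that
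$$du\wedge dt_J=\psi\;dt_1\wedge\dots\wedge dt_d\wedge du_1\wedge\dots\wedge du_q,$$
where $\psi\ne0$ is a meromorphic function on the preimage of the chart. Let $I$ be the complement of $J$.

In coordinates $(t,y)$ as in \S\ref{fibres}, write a $p$-form as $\sum_{I'}dt_{I'}\wedge\theta_{I'}$, where the $\theta_{I'}$ involve only the $dy_j$, and send it to $\theta_I$. The $m$-th symmetric power of this linear map sends each monomial (\ref{frame2}) either to zero or to a regular tensor on the fibres. By the displayed identity, the image of $du$ is $\pm\psi\,du_1\wedge\dots\wedge du_q$ restricted to the fibres, whatever the choice of $y$.

Therefore $(\varphi\psi^m;u_1,\dots,u_q)$ restricts to a system of rank $q>0$ on $(X_t\vert\Delta_t)$, for all $t$ outside a proper analytic subset of the chart. These fibres are not special, which is a contradiction. $\square$

\subsection{Simultaneous reduction of the fibres.}

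A {\bf core} of a smooth orbifold is a fibration of general type whose general orbifold fibre is special. By Theorem \ref{ah} and Proposition \ref{restr}, every fibration of general type factors through any core.

\begin{proposition}\label{spread}
Let $f:(X\vert\Delta)\to S$ be a holomorphic fibration with $S$ projective, such that the generic orbifold fibre has a core. Then either the general orbifold fibre is special, or there are meromorphic functions $\varphi,u_1,\dots,u_q$ on $X$, with $q>0$, which restrict to a system of some fixed weight on the generic fibre.
\end{proposition}

{\bf Proof:} Let $U$ be a good open set over which each fibre has a core $c_s:X_s\dra C_s$. Suppose that the first alternative fails. By countability, there are integers $q,m,l>0$ and a Zariski dense set $\Sigma\subset U$ with the following property. For $s\in\Sigma$, the core $c_s$ is defined by a system of rank $q$ and weight $m$, and $V_s=R_m(c_s)$ has dimension $l+1$. We show that $V_s$ depends rationally on $s$.

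Let $\sE$ be the image of $S^m\Omega^q(X\vert\Delta)$ in $(\Sym^m\Omega^q_{X/S})(mD)$. This sheaf is coherent. By (\ref{frame2}), it is locally free over $U$ and restricts to $S^m\Omega^q(X_s\vert\Delta_s)$ on the fibres. By (A) and GAGA, after shrinking $U$, there are meromorphic sections $e_1,\dots,e_n$ of $\sE$ on $X$ which restrict to a basis of $H^0(X_s,\sE|_{X_s})$ for each $s\in U$. Thus $V_s$ is a point of the Grassmannian $G$ of $(l+1)$-planes in $\bC^n$.

Call the points $(s,V_s)$, with $s\in\Sigma\cap U$, {\it marked}. Let $T\subset S\times G$ be an irreducible component of their Zariski closure which dominates $S$. The marked points of $T$ are Zariski dense in $T$. Let $X_T$ be a resolution of the main component of $X\times_ST$ which leaves its generic fibres over $T$ unchanged. A rational frame of the tautological bundle on $T$ gives meromorphic sections $\omega_0,\dots,\omega_l$ of $\Sym^m\Omega^q_{X_T/T}$. On the fibre over a generic point $(s,V)$ of $T$, they form a basis of $V$.

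A proper analytic subset of the compact manifold $X_T$ does not contain the generic fibre over $T$. So a meromorphic identity which holds on the fibres over the generic marked points holds on $X_T$. We use this twice.

First, the $\omega_i$ are proportional on these fibres. Hence $\omega_i=u_i\omega_0$, with $u_i$ meromorphic on $X_T$.

Second, on these fibres the $u_i$ are functions on $C_s$, and $q$ of them are independent. Renumber them so that the relative form $du=du_1\wedge\dots\wedge du_q$ is not zero. On the same fibres, both $\omega_0$ and $(du)^m$ lie in $c_s^*K_{C_s}^{\otimes m}$, so they are proportional. Hence $\omega_0=\varphi\,(du)^m$, with $\varphi$ meromorphic on $X_T$.

It follows that $(\varphi;u_1,\dots,u_q)$ restricts to a system on $(X_s\vert\Delta_s)$ for every $(s,V)$ in a dense Zariski open set $T^\circ\subset T$. If $g$ is the fibration of $X_s$ that this system defines, then $V\subset R_m(g)$.

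Suppose now that $(s,V)\in T^\circ$ and $s\in\Sigma\cap U$. Then $g$ factors through $c_s$. Both have connected fibres and bases of dimension $q$, so $g=c_s$. Thus $V\subset V_s$, and $V=V_s$ by dimension. So $T^\circ$ has at most one point over each point of a Zariski dense subset of $S$, and $T\to S$ is birational. Hence $X_T\to X$ is bimeromorphic, and $\varphi,u_1,\dots,u_q$ are the required functions on $X$. $\square$

\section{THE CORE OF AN ORBIFOLD}

\begin{theorem}\label{core}
Let $(X\vert\Delta)$ be a smooth geometric orbifold, with $X$ compact and connected. Up to bimeromorphic equivalence, there is exactly one fibration $c:(X\vert\Delta)\dra C$ such that:

1. $\kappa(c\vert\Delta)=\dim C$;

2. the general orbifold fibre of $c$ is special.

This fibration is almost holomorphic, and every fibration of general type on $(X\vert\Delta)$ factors through it.
\end{theorem}

{\bf Proof:} A fibration satisfying 1 is almost holomorphic, by Theorem \ref{ah}. If it also satisfies 2, every fibration of general type factors through it, by Proposition \ref{restr}. Two such fibrations therefore factor through each other, which gives uniqueness.

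We prove existence by induction on $\dim X$. Let $f:X\dra S$ be a fibration of general type with $p=\dim S$ as large as possible. If $p=0$, then $(X\vert\Delta)$ is special and we take $c=f$.

Suppose that $p>0$. Choose $S$ projective, and make $f$ holomorphic by a logarithmic modification. Since $f$ was almost holomorphic, this induces a modification of its generic fibres. By Lemma \ref{inv}, neither the maximality of $p$ nor the specialness of those fibres is affected. By induction, the generic fibre has a core.

If the general fibre were not special, Proposition \ref{spread} and Theorem \ref{comp} would give a fibration of general type on $(X\vert\Delta)$ with a base of dimension $p+q>p$. So the general fibre is special, and we take $c=f$. $\square$

\begin{re}
{\rm 1. Theorem \ref{core} contains Th\'eor\`eme 9.1 of [Ca07]. Condition 1 has the same meaning under both definitions of $\kappa(c\vert\Delta)$ given there, by Corollary \ref{agree}. Condition 2 does not depend on the smooth model of $(X\vert\Delta)$, because $c$ is almost holomorphic on each model. Finally, [Ca07] requires a special orbifold to lie in Fujiki's class $\mathcal C$. This class is stable under passing to subvarieties, so the fibres lie in it when $X$ does.

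2. Theorem \ref{comp} is additivity in the one case that the core needs, where both the base and the fibres of $Z\to S$ are of general type. The full additivity theorem [Ca07, 6.3], which shows for instance that orbifolds with $\kappa=0$ are special, is neither used nor reproved here.}
\end{re}

\section{BIBLIOGRAPHY}

\setlength{\parindent}{0pt}
\setlength{\parskip}{4pt}

[BS76] C. B\u anic\u a, O. St\u an\u a\c sil\u a. Algebraic methods in the global theory of complex spaces. Wiley (1976).

[BiM97] E. Bierstone, P. Milman. Canonical desingularization in characteristic zero by blowing up the maximum strata of a local invariant. Invent. Math. 128 (1997), 207--302.

[BM16] F. Bogomolov, M. McQuillan. Rational curves on foliated varieties. In: Foliation theory in algebraic geometry, Springer (2016), 21--51.

[Bo01] J.-B. Bost. Algebraic leaves of algebraic foliations over number fields. Publ. Math. IH\'ES 93 (2001), 161--221.

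[Ca04] F. Campana. Orbifolds, special varieties and classification theory. Ann. Inst. Fourier 54 (2004), 499--630.

[Ca07] F. Campana. Orbifoldes g\'eom\'etriques sp\'eciales et classification bim\'eromorphe des vari\'et\'es k\"ahl\'eriennes compactes. arXiv:0705.0737. Published in J. Inst. Math. Jussieu 10 (2011), 809--934.

[CP19] F. Campana, M. P\u aun. Foliations with positive slopes and birational stability of orbifold cotangent bundles. Publ. Math. IH\'ES 129 (2019), 1--49.

[Cl16] B. Claudon. Positivit\'e du cotangent logarithmique et conjecture de Shafarevich-Viehweg. S\'eminaire Bourbaki, expos\'e 1105. arXiv:1603.09568.

[Dr17] S. Druel. On foliations with nef anti-canonical bundle. Trans. Amer. Math. Soc. 369 (2017). arXiv:1507.01348.

[Fu17] O. Fujino. Notes on the weak positivity theorems. Adv. Stud. Pure Math. 74 (2017), 73--118.

[KR24] S. Kebekus, E. Rousseau. $\mathcal C$-pairs and their morphisms. arXiv:2407.10668.

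[Ko86] J. Koll\'ar. Higher direct images of dualizing sheaves I. Ann. of Math. 123 (1986), 11--42.

[KM98] J. Koll\'ar, S. Mori. Birational geometry of algebraic varieties. Cambridge University Press (1998).

[La04] R. Lazarsfeld. Positivity in algebraic geometry I, II. Springer (2004).

[Lu02] S. Lu. A refined Kodaira dimension and its canonical fibration. arXiv:math/0211029.

[Op26] OpenAI. Orbifold and logarithmic Iitaka subadditivity. Preprint (September 2026), github.com/openai/math.

[PS14] M. Popa, C. Schnell. On direct images of pluricanonical bundles. Algebra Number Theory 8 (2014), 2273--2295.

[Vi83] E. Viehweg. Weak positivity and the additivity of the Kodaira dimension for certain fibre spaces. Adv. Stud. Pure Math. 1 (1983), 329--353.

[Wa19] J. Wang. On the Iitaka conjecture $C_{n,m}$ for K\"ahler fibre spaces. arXiv:1907.06705.

\end{document}
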